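\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Qbb}}
\newcommand{\Hscr}{\mathscr{H}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\smin}{\smallsetminus}
\newcommand{\GThat}{\widehat{\mathrm{GT}}}
\newcommand{\tripod}{\Pbb^{1}\smin\{0,1,\infty\}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
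\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Line and Hyperplane GT-variants via Secants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pop and Topaz described the absolute Galois group of a perfect field by means of automorphisms of two-step nilpotent fundamental groups of hyperplane complements.
We give a short proof of their theorem in its full generality.
Their reconstruction of inertia and decomposition groups is replaced by the observation that the secants of a finite set cross in only finitely many points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Grothendieck's \emph{Esquisse}~\cite{Esquisse} proposes to describe $\Gal(\Qbar|\Qbb)$ as the group of symmetries of a system of geometric fundamental groups.
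One would like this system to be small.
The moduli spaces $\Mcal_{0,4}$ and $\Mcal_{0,5}$ lead to the Grothendieck-Teichm\"uller group $\GThat$, see Drinfel'd~\cite{Drinfeld} and Harbater-Schneps~\cite{HS}.
This group contains $\Gal(\Qbar|\Qbb)$, and it is a long-standing question whether the two agree.

\subsection{Connections with the I/OM}
Much larger systems are known to yield exactly $\Gal(\Qbar|\Qbb)$.
This is the subject of the Ihara/Oda-Matsumoto conjecture and its refinements, proved by Pop~\cite{Pop} and Topaz~\cite{Topaz}.
Their arguments reconstruct a function field from a two-step nilpotent Galois group, along the lines of Bogomolov's program, a completion of which was recently announced in~\cite{OpenAI}.
To reach the function field, one has to remove arbitrary divisors from a variety.
Pop and Topaz~\cite{PT} discovered that, to obtain the Galois group, it is enough to remove \emph{lines} from the plane.

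\subsection{The category $\Lscr_0$}
Consider the complements in $\Abb^2$ of all line arrangements defined over $\Qbb$, together with $\tripod$.
They form a category $\Lscr_0$, whose nonidentity morphisms are the inclusions among the complements and the maps to $\tripod$ given by $x$, $y$ and $x-y$.
Let $\PAut^c(\Pi^a_{\Lscr_0})$ be the group, modulo scalars, of those automorphisms of the pro-$\ell$ abelian fundamental group functor on $\Lscr_0$ which lift to the abelian-by-central level (see \S\ref{subsec:groups}).

\begin{maintheorem*}[Pop-Topaz]
The Galois action induces an isomorphism $\Gal(\Qbar|\Qbb)\cong\PAut^c(\Pi^a_{\Lscr_0})$.
\end{maintheorem*}

Our purpose is to give a simpler proof of this result and of its general form, Theorem~\ref{thm:main} below.
We use no result of~\cite{PT}.
Besides Kummer theory and Hensel's lemma, the proof relies on two classical facts: the pro-$\ell$ fundamental group of a punctured affine line is free, and collineations are semilinear.

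\subsection{Strategy of proof}
Hyperplanes are the points of a dual projective space $P$.
In the limit over all arrangements, $\HH^1$ becomes the module $V$ of \emph{finite} linear combinations of points of $P$ with coefficient sum zero.
An automorphism $\gamma$ as above acts on $V$ and respects the vanishing of cup-products.
We then argue in three steps.
\begin{enumerate}
\item An element of $V$ is supported on a line of $P$ exactly when its annihilator for the cup-product is infinite modulo $\ell$. Hence $\gamma$ preserves such elements.
\item Applying this to the three sides of a triangle, we see that $\gamma$ preserves the elements supported on two points. It follows that $\gamma$ is a scalar times a collineation of $P$.
\item This collineation fixes the rational points of $P$, so it is a Galois automorphism.
\end{enumerate}

\subsection{Comparison with earlier work}
The only earlier proof we know of is the one in~\cite{PT}.
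From it we take the passage to the limit, the Kummer classes of hyperplanes, and the use of the fundamental theorem of projective geometry on $P$, including the final normalization of coordinates.

The difference lies in how the collineation is found, which is the bulk of~\cite{PT}.
Pop and Topaz work in the dual of $V$, whose elements are arbitrary functions on the set of hyperplanes.
They develop a local theory to recognize inertia and decomposition groups there \cite[\S5]{PT}.
To apply it, they prove by induction that all coordinate projections are equivariant \cite[\S6.2]{PT}.
They then construct an action on hyperplanes, check that it respects incidence, and determine its kernel \cite[\S\S6.3, 6.4, 6.7]{PT}.
All of this is replaced by the elementary \S\ref{sec:dual} below, which exploits the finiteness of supports in $V$.
The projections to $\tripod$ play no role in that section, and it turns out that they can be omitted from the theorem (Remark~\ref{rem:noproj}).

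Several ingredients have antecedents in the theory of finite complex arrangements.
The relations of Lemma~\ref{lem:relations} are well known for Orlik-Solomon algebras, see Falk~\cite[\S3]{Falk}; compare also \cite[\S3]{PT}.
Step~(1) is an easy counterpart, for the infinite arrangement and for our coefficient rings, of the fact that resonance components of large dimension are local, due to Pereira-Yuzvinsky~\cite{PY} and Yuzvinsky~\cite{Yuz}.
Showing that an automorphism of homology must be a permutation up to sign is part of Rybnikov's method~\cite{Ryb}.
Triangles were used to that end, for particular arrangements, by Artal-Carmona-Cogolludo-Marco~\cite{ACCM} and Marco-Buzun\'ariz~\cite[\S3]{Marco}.
Finally, we pass from pairs to points by the argument familiar from Whitney's theorem on line graphs~\cite{Whitney}.

\section{Preparation and results}

We recall the setting of \cite[\S2]{PT}, in projective notation.
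Fix a perfect field $k_0$ with algebraic closure $k$, a prime $\ell\neq\operatorname{char}k$, and a nonzero quotient ring $\Lambda$ of $\Zbb_\ell$.
Thus $\Lambda$ is local with maximal ideal $\ell\Lambda$.
Varieties are taken over $k$.

\subsection{Hyperplane arrangements}
Fix $n\geq2$ and coordinates $\xbf=(x_1,\dots,x_n)$ on $\Abb^n\subset\Pbb^n$.
Let $P$ be the set of hyperplanes of $\Pbb^n$, and let $\infty\in P$ be the hyperplane at infinity.
For each $p\in P$, choose a linear form $\lambda_p$ on $k^{n+1}$ defining $p$.
A nonconstant function $\varpi=c_0+c_1x_1+\dots+c_nx_n$ defines a hyperplane $p_\varpi\in P$.
We identify $P$ with the projective space $\Pbb^n(k)$ by
\[ p_\varpi=(c_0:\dots:c_n),\qquad \infty=(1:0:\dots:0). \]
From now on, a \emph{line} means a line of $P$, that is, a pencil of hyperplanes.
A \emph{collineation} is a permutation of $P$ which preserves collinearity in both directions.

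Hyperplane arrangements in $\Abb^n$ correspond to finite subsets $T\subset P$ containing $\infty$, and we call such a set $T$ an \emph{arrangement}.
Its complement is $\Ucal_T:=\Pbb^n\smin\bigcup_{p\in T}p$.
The arrangement is defined over $k_0$ precisely when $T$ is stable under $\Gal(k|k_0)$.
As Galois orbits are finite, every arrangement is contained in one defined over $k_0$.

\subsection{The category $\Hscr$}
Let $\Hscr_{k_0}$ be the category of the $\Ucal_T$ with $T$ defined over $k_0$, and of the inclusions between them.
Given $S\subset k_0$ with $0\in S$, put
\[ \Sigma:=\{x_i-c \mid 1\le i\le n,\ c\in S\}\cup\{x_i-x_j\mid 1\le i<j\le n\}. \]
The category $\Hscr_{\xbf,S}$ is obtained from $\Hscr_{k_0}$ by adjoining the object $\tripod$ and the morphisms $\varpi:\Ucal_T\to\tripod$, for $\varpi\in\Sigma$ and $p_\varpi,p_{\varpi-1}\in T$.

\subsection{Fundamental groups}\label{subsec:groups}
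Let $\Pi$ be a profinite group, and let $\HH^i$ denote continuous cohomology with coefficients in $\Lambda$.
Let $\Pi^{(2)}$ be the common kernel of the homomorphisms in $\HH^1(\Pi)$, and set $\Pi^a:=\Pi/\Pi^{(2)}$.
Let $\Pi^{(3)}$ be the common kernel of those $\psi\in\HH^1(\Pi^{(2)})^\Pi$ whose transgression $d_2\psi\in\HH^2(\Pi^a)$ is a sum of cup-products of classes of degree one, and set $\Pi^c:=\Pi/\Pi^{(3)}$.

Write $\Pi_X$ for the \'etale fundamental group of a variety $X$.
On a category $\Vcal$ of varieties, $X\mapsto\Pi^a_X$ and $X\mapsto\Pi^c_X$ define functors $\Pi^a_\Vcal$ and $\Pi^c_\Vcal$ to profinite groups with outer homomorphisms.
Let $\Aut^c(\Pi^a_\Vcal)$ be the image of $\Aut(\Pi^c_\Vcal)$ in $\Aut(\Pi^a_\Vcal)$, and let $\PAut^c(\Pi^a_\Vcal)$ be its image in $\Aut(\Pi^a_\Vcal)/\Lambda^\times$.
When $\Vcal$ is defined over $k_0$, the outer Galois action gives a homomorphism $\rho:\Gal(k|k_0)\to\Aut^c(\Pi^a_\Vcal)$.

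\subsection{Main result}
The following is the general theorem of~\cite{PT}.
Taking $k_0=\Qbb$, $n=2$, $S=\{0\}$ and $\Lambda=\Zbb_\ell$ gives the Main Theorem.

\begin{maintheorem}\label{thm:main}
Suppose that $S$ contains $0$ and generates $k_0$ over its prime field, and let $\Vcal=\Hscr_{\xbf,S}$.
Then $\rho$ induces an isomorphism
\[ \Gal(k|k_0)\xrightarrow{\ \sim\ }\PAut^c(\Pi^a_{\Vcal}). \]
\end{maintheorem}

\section{Cohomology}

The material of this section is standard.
We include proofs in order to cover every characteristic and every $\Lambda$, including the case $\ell=2$.

\subsection{Kummer classes}
Let $V$ be the $\Lambda$-module of finitely supported functions $a:P\to\Lambda$ whose values sum to zero.
Write $[p]$ for the indicator function of $p$, so that the elements
\[ e_p:=[p]-[\infty],\qquad p\neq\infty, \]
form a basis of $V$.
For $X\subset P$, put $a(X):=\sum_{p\in X}a(p)$, and let $V_X\subset V$ be the submodule of elements supported on $X$.
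A permutation $\phi$ of $P$ induces an automorphism $\phi_*$ of $V$ by $[p]\mapsto[\phi p]$.

Fix an isomorphism $\Zbb_\ell(1)\cong\Zbb_\ell$.
A unit $f$ on a connected $k$-scheme $X$ then has a \emph{Kummer class} $\kappa_f\in\HH^1(\Pi_X)$, which records the action of $\Pi_X$ on the $\ell$-power roots of $f$.
The coordinate ring of $\Ucal_T$ is a localization of $k[\xbf]$.
Hence its Picard group is trivial, and its group of units modulo $k^\times$ is free on the $\lambda_p/\lambda_\infty$ with $p\in T\smin\{\infty\}$.
Kummer theory therefore gives identifications
\begin{equation}\label{eqn:kummer}
\HH^1(\Pi^a_{\Ucal_T})=\HH^1(\Pi_{\Ucal_T})=V_T,\qquad \kappa_{\lambda_p/\lambda_q}=[p]-[q],
\end{equation}
which are compatible with enlarging $T$.

\subsection{Cup-products}
Let $\Heis$ be the pro-$\ell$ group of upper unitriangular $3\times3$ matrices over $\Lambda$.
Two such matrices, with superdiagonals $(\alpha,\beta)$ and $(\alpha',\beta')$, commute if and only if $\alpha\beta'=\alpha'\beta$.

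For $a,b\in V$, we write $a\perp b$ if there are an arrangement $T$ with $a,b\in V_T$ and a continuous homomorphism of the form
\[ \theta=\begin{pmatrix}1&a&\psi\\0&1&b\\0&0&1\end{pmatrix}:\Pi_{\Ucal_T}\to\Heis. \]
We call $\theta$ a \emph{lift} of $(a,b)$.
If a lift exists for $T$, then one exists for every larger arrangement.
The multiplicativity of $\theta$ amounts to the identity
\begin{equation}\label{eqn:cochain}
\psi(gg')-\psi(g)-\psi(g')=a(g)\,b(g'),
\end{equation}
so $a\perp b$ just says that $a\cup b$ vanishes in $\HH^2(\Pi_{\Ucal_T})$ for large $T$.

\begin{lemma}\label{lem:factor}
Every lift factors through $\Pi^c_{\Ucal_T}$.
\end{lemma}
\begin{proof}
Put $\Pi=\Pi_{\Ucal_T}$.
Since $a$ and $b$ vanish on $\Pi^{(2)}$, the lift $\theta$ maps $\Pi^{(2)}$ to the center of $\Heis$.
Thus $\psi$ restricts to an element of $\HH^1(\Pi^{(2)})^\Pi$.
The transgression of this element is represented by the coboundary of $\psi$, so it is $\pm\,a\cup b$ by~\eqref{eqn:cochain}.
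Hence $\psi$ vanishes on $\Pi^{(3)}$ by definition.
\end{proof}

\subsection{Relations}

\begin{lemma}\label{lem:relations}
Let $L\subset P$ be a line and let $a,b\in V$.
\begin{enumerate}
\item If $a,b\in V_L$, then $a\perp b$.
\item If $a\perp b$, then $a(h)\,b(L)=a(L)\,b(h)$ for every $h\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take distinct $p,q\in L$ and put $f=\lambda_p/\lambda_q$.
The points of $L\smin\{q\}$ are the hyperplanes $\lambda_p=c\lambda_q$ with $c\in k$, so $V_L$ is spanned by the classes $\kappa_{f-c}$.
Therefore $a$ and $b$ are pulled back along $f:\Ucal_T\to C$, for some arrangement $T$ and some open $C\subset\Abb^1$.
The maximal pro-$\ell$ quotient of $\Pi_C$ is a free pro-$\ell$ group of finite rank \cite[XIII, 2.12]{SGA1}.
So every pair of classes on $C$ lifts to $\Heis$, and we pull back such a lift.

(2) We restrict to the field $F=k((s))((t))$.
By Hensel's lemma, each element of $F^\times$ is a monomial in $s,t$ times an $\ell$-th power.
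The same remark applies to the fields $k((s^{1/\ell^m}))((t^{1/\ell^m}))$, so every element of their union is an $\ell$-th power.
This union is thus the maximal pro-$\ell$ extension of $F$.
Its Galois group $G\cong\Zbb_\ell^2$ is \emph{abelian}, with a basis $g_s,g_t$ dual to $\kappa_s,\kappa_t$.

Let $\theta$ be a lift of $(a,b)$ on $\Ucal_T$.
View hyperplanes as subspaces of $k^{n+1}$, so that $L$ consists of those containing a certain subspace $W$ of codimension two.
As $k$ is infinite, some $w\in W$ lies on no member of $T\smin L$.
Choose vectors $u\in h\smin W$ and $v\notin h$, and put $\xi=w+su+stv\in F^{n+1}$.
For $p\in T$ we have, up to a unit of $k[[s,t]]$,
\[ \lambda_p(\xi)=\begin{cases}1&\text{if }p\notin L,\\ s&\text{if }p\in L\smin\{h\},\\ st&\text{if }p=h.\end{cases} \]
In the middle case we used that $p\cap h=W$, whence $\lambda_p(u)\neq0$.
In particular, $\xi$ defines an $F$-point of $\Ucal_T$.
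Units of $k[[s,t]]$ have trivial Kummer class, so $a$ pulls back along $\xi$ to $a(L)\kappa_s+a(h)\kappa_t$, and similarly for $b$.

The pullback of $\theta$ factors through $G$.
It sends $g_t$ and $g_s$ to matrices with superdiagonals $(a(h),b(h))$ and $(a(L),b(L))$.
These matrices commute, which is the assertion.
\end{proof}

In particular, for distinct $p,q,r\in P$ we have
\begin{equation}\label{eqn:collinear}
([p]-[q])\perp([q]-[r])\iff p,q,r\text{ are collinear}.
\end{equation}
Indeed, ``$\Leftarrow$'' follows from (1).
If $r$ is not on the line $L$ through $p$ and $q$, then the equation in (2) with $h=p$ reads $1=0$, which proves ``$\Rightarrow$''.

\section{The dual projective space}\label{sec:dual}

We now determine the symmetries of $(V,\perp)$, using nothing about $\perp$ except Lemma~\ref{lem:relations}.

\subsection{Secants}

\begin{lemma}\label{lem:secant}
An element $b\in V$ is supported on a line if and only if the set $b^\perp:=\{a\in V\mid a\perp b\}$ has infinite image in $V/\ell V$.
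\end{lemma}
\begin{proof}
If $b$ is supported on a line $L$, then $b^\perp$ contains $V_L$ by Lemma~\ref{lem:relations}(1).
The image of $V_L$ is infinite because $L$ is infinite.

Suppose that the support $B$ of $b$ lies on no line.
Call a line a \emph{secant} if it contains at least two points of $B$.
There are finitely many secants, so the set $E$ of points which lie in $B$ or on two different secants is finite.

Let $a\in b^\perp$ and $h\in P\smin E$.
Since $B$ lies on no line, at least two lines through $h$ meet $B$.
At most one of them is a secant, so some line $L$ through $h$ meets $B$ in a single point $p$.
As $b(h)=0$ and $b(L)=b(p)$, Lemma~\ref{lem:relations}(2) gives $a(h)\,b(p)=0$.
But $b(p)\neq0$, so $a(h)$ is not a unit.
Hence $a$ vanishes modulo $\ell$ outside the finite set $E$, which leaves finitely many possibilities for its class in $V/\ell V$.
\end{proof}

\subsection{Collineations}

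\begin{theorem}\label{thm:rigid}
Let $\gamma$ be a $\Lambda$-linear automorphism of $V$ such that $\gamma a\perp\gamma b$ if and only if $a\perp b$.
Then $\gamma=\epsilon\cdot\phi_*$ for some $\epsilon\in\Lambda^\times$ and some collineation $\phi$ of $P$.
\end{theorem}
\begin{proof}
We claim that, for $p\neq q$, the element $\gamma([p]-[q])$ is a unit multiple of $[p']-[q']$ for some $p'\neq q'$.
Choose $r$ off the line through $p$ and $q$, which is possible as $n\geq2$, and put
\[ a=\gamma([p]-[q]),\qquad b=\gamma([q]-[r]),\qquad c=\gamma([r]-[p]). \]
The criterion of Lemma~\ref{lem:secant} is invariant under $\gamma$, so $a,b,c$ are supported on lines $L_a,L_b,L_c$.
By~\eqref{eqn:collinear} we have $a\not\perp b$ and $c\not\perp a$, so $L_a$ differs from $L_b$ and from $L_c$ by Lemma~\ref{lem:relations}(1).
Since $a=-b-c$, the support of $a$ lies in $L_a\cap(L_b\cup L_c)$, which has at most two points.
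The values of $a$ sum to zero and $a\notin\ell V$, so the claim follows.

For $p\neq\infty$, let $D_p$ be the support of $\gamma e_p$, a two-point set.
The $D_p$ are distinct, because the $\gamma e_p$ are linearly independent.
Any two of them meet, since otherwise $\gamma e_p-\gamma e_q=\gamma([p]-[q])$ would have four points in its support.
Now infinitely many pairs which meet pairwise have a common point: if $\{x,y\}$ and $\{x,z\}$ are among them, then a pair avoiding $x$ can only be $\{y,z\}$, and no fourth pair meets all three of these.

Let $\phi(\infty)$ be the common point of the $D_p$, and let $\phi(p)$ be the other point of $D_p$.
Then $\phi:P\to P$ is injective, and
\[ \gamma e_p=\epsilon_p\cdot([\phi p]-[\phi\infty]),\qquad \epsilon_p\in\Lambda^\times. \]
For $p\neq q$, the element $\gamma e_p-\gamma e_q$ is nonzero at $\phi p$ and at $\phi q$.
By the claim it vanishes at $\phi\infty$, so all the $\epsilon_p$ have the same value $\epsilon$.
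Every element of $\gamma V=V$ is supported on $\phi(P)$, so $\phi$ is bijective, and $\gamma=\epsilon\cdot\phi_*$.
The relation $\perp$ is unaffected by unit scalars, as one sees by rescaling $\psi$ in~\eqref{eqn:cochain}.
Hence $\phi$ is a collineation by~\eqref{eqn:collinear}.
\end{proof}

\section{The proof of the main theorem}

Let $\Vcal=\Hscr_{\xbf,S}$ be as in Theorem~\ref{thm:main}.

\subsection{The action on cohomology}\label{subsec:action}
An element $\gamma\in\Aut(\Pi^a_\Vcal)$ acts on $\HH^1(\Pi^a_X)$ by $a\mapsto a\circ\gamma_X^{-1}$, naturally in the object $X$.
By~\eqref{eqn:kummer}, it therefore acts linearly on $V$, and it preserves $V_T$ for every $T$ defined over $k_0$.

This action is faithful.
Indeed, $\HH^1(\Pi^a_X)$ separates the elements of $\Pi^a_X$, and it embeds equivariantly in $V$ for every object $X$.
For $X=\tripod$ the embedding is pullback along $x_1$, which sends the standard basis of Kummer classes to $e_{p_{x_1}},e_{p_{x_1-1}}$.

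Elements of $\Lambda^\times$ act on $V$ by scalars, and all unit scalars occur.
For $\sigma\in\Gal(k|k_0)$, the definition of Kummer classes gives $\kappa_{\sigma f}\circ\rho(\sigma)=\chi(\sigma)\cdot\kappa_f$, where $\chi$ is the cyclotomic character.
Letting $\sigma$ act on $P$ coordinatewise, we obtain
\begin{equation}\label{eqn:galois}
\rho(\sigma)=\chi(\sigma)^{-1}\cdot\sigma_*\quad\text{on }V.
\end{equation}

Now fix $\gamma\in\Aut^c(\Pi^a_\Vcal)$.
Suppose that $a\perp b$, and choose a lift $\theta$ on some $\Ucal_T$ in $\Vcal$.
By Lemma~\ref{lem:factor}, we may regard $\theta$ as a homomorphism on $\Pi^c_{\Ucal_T}$.
If $\tilde\gamma$ is an automorphism of this group inducing $\gamma_{\Ucal_T}$, then $\theta\circ\tilde\gamma^{-1}$ is a lift of $(\gamma a,\gamma b)$.
Thus $\gamma$ preserves $\perp$, and so does $\gamma^{-1}$.
By Theorem~\ref{thm:rigid}, $\gamma$ acts on $V$ as $\epsilon\cdot\phi_*$, for a unit $\epsilon$ and a collineation $\phi$.

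\subsection{Rigidification}\label{subsec:rigidification}
Let $p\neq\infty$ be a $k_0$-rational point of $P$.
The arrangement $\{p,\infty\}$ is defined over $k_0$, so $\gamma$ preserves $V_{\{p,\infty\}}$, and $\phi$ preserves the set $\{p,\infty\}$.
Comparing two such $p$ shows that $\phi$ fixes $\infty$.
Hence $\phi$ fixes every $k_0$-rational point of $P$.

\subsection{Conclusion}\label{subsec:conclusion}
The fundamental theorem of projective geometry \cite[Theorem~2.26]{Artin} states that every collineation of $\Pbb^n(k)$, $n\geq2$, is induced by a map $y\mapsto M\cdot\sigma(y)$ on $k^{n+1}$, with $M\in\GL_{n+1}(k)$ and $\sigma\in\Aut(k)$.
Apply it to $\phi$.
The matrix $M$ is diagonal because $\phi$ fixes $\infty$ and the $p_{x_i}$, and then scalar because $\phi$ fixes the $p_{x_i-1}$.
So $\phi$ is the coordinatewise action of $\sigma$.
As $\phi$ fixes $p_{x_1-c}$ for all $c\in S$, we have $\sigma\in\Gal(k|k_0)$.
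By~\eqref{eqn:galois} and faithfulness, $\gamma$ and $\rho(\sigma)$ agree modulo $\Lambda^\times$.
This proves surjectivity.

If $\sigma\in\Gal(k|k_0)$ and $\rho(\sigma)$ is a scalar, then $\sigma_*$ is a scalar by~\eqref{eqn:galois}.
It then preserves the support of every $e_p$, so $\sigma$ fixes $p_{x_1-c}$ for all $c\in k$.
Thus $\sigma=1$, and Theorem~\ref{thm:main} is proved.
\qed

\begin{remark}\label{rem:noproj}
The projections to $\tripod$ were used only to control $\gamma$ on that one object.
So the same proof shows that $\Gal(k|k_0)\cong\PAut^c(\Pi^a_{\Hscr_{k_0}})$, where the only morphisms are inclusions.
\end{remark}

\begin{remark}
Alternatively, one may keep the projections and discard the small arrangements used in \S\ref{subsec:rigidification}.
Namely, Theorem~\ref{thm:main} holds for every full subcategory $\Vcal\subset\Hscr_{\xbf,S}$ which contains $\tripod$ and the $\Ucal_T$ for a cofinal family of $T$.
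For instance, in $\Lscr_0$ one may keep only the complements lying in $\Mcal_{0,5}$.

To see this, note that \S\ref{subsec:action} is unchanged.
For $\varpi\in\Sigma$, pullback along $\varpi$ identifies $\HH^1(\Pi_{\tripod})$ equivariantly with $V_{\{p_\varpi,p_{\varpi-1},\infty\}}$.
Hence $\phi$ permutes the triple $(p_\varpi,p_{\varpi-1},\infty)$.
The permutation is determined by the action of $\gamma$ on $\HH^1(\Pi_{\tripod})$, so it is the same for all $\varpi$.
It fixes $\infty$, the only point shared by the triples for $x_1$ and $x_2$.
It cannot exchange the other two entries, because $x_1,\,x_2,\,x_1-x_2$ are linearly dependent whereas $x_1-1,\,x_2-1,\,x_1-x_2-1$ are independent, in every characteristic.
So $\phi$ fixes all these triples pointwise, and \S\ref{subsec:conclusion} applies.
\end{remark}

\end{document}
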